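\documentclass{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Splice}{\mathit{Splice}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Online Vertex Cover and Matching Are Equally Hard:\\ An Online K\H{o}nig Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Online fractional vertex cover and online fractional matching have the same optimal competitive ratio under one-sided vertex arrivals ($\frac{e}{e-1}$), under general vertex arrivals ($1.901$) and under edge arrivals ($2$). In each case one primal-dual algorithm gives both upper bounds. The two lower bounds, however, were proved separately, and no way of passing between them was known.

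We prove that this coincidence is a duality theorem. Call an arrival model \emph{local} if edges arrive in bipartite batches, and the legality of a batch depends only on the individual states of its vertices. The three models above are local, as are their bounded-degree versions. In every local model and for every $\beta$, the following are equivalent: there is a $\beta$-competitive algorithm for fractional vertex cover; there is one for fractional matching; there is a single algorithm that maintains a cover and a matching within a factor $\beta$ of each other. Thus the online primal-dual method is always optimal, and every upper or lower bound for one problem holds for the other.

As applications we obtain the optimal ratio for online vertex cover at maximum degree three ($\frac{9-\sqrt5}{4}$), when edges are revealed at deadlines ($1+\frac{1}{\sqrt2}$), and under one-sided arrivals of bounded degree. The primal-dual method remains optimal for vertex cover when vertices have weights. The equality of the two ratios can fail with weights, and it can fail when a batch is a triangle.
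\end{abstract}

\section{Introduction}

The subject of this paper is the relation between two online problems on a growing graph. In \emph{online fractional matching}, every edge receives an irrevocable value when it is revealed. The values at each vertex may sum to at most one, and their total is to be maximized. In \emph{online fractional vertex cover}, every vertex has a potential that may only increase. The potentials at the ends of each revealed edge must sum to at least one, and their total is to be minimized. We write all competitive ratios as numbers that are at least $1$.

Offline, the two problems have the same optimum. Online, each has its own history.

\paragraph{Online matching.}
When only one side of a bipartite graph arrives online, the optimal ratio is $\frac{e}{e-1}$~\cite{KVV}. When all vertices arrive online, Wang and Wong~\cite{WW} achieved $1.901$, and Tang~\cite{Tang} proved this optimal. When edges arrive one by one, Gamlath et al.~\cite{GKMSW} showed that the greedy ratio $2$ cannot be improved.

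\paragraph{Online vertex cover.}
The optimal ratios in these three models are again $\frac{e}{e-1}$, $1.901$ and $2$. The first lower bound comes from ski rental~\cite{KMMO,WW}. The second is due to Lu~\cite{Lu}. The third was derived by Tang and Zhang~\cite{TZ} from a construction for streaming lower bounds~\cite{AJX1,AJX2}.

\paragraph{The connection.}
Wang and Wong pointed out that online matching is the dual of a generalization of ski rental, and they found their matching algorithm by first solving the covering problem. The agreement of the upper bounds is easy to explain. A \emph{primal-dual} algorithm maintains both solutions and keeps the cover within a factor $\beta$ of the matching, so it is $\beta$-competitive for both problems.

The agreement of the lower bounds has had no such explanation. As Tang and Zhang~\cite{TZ} note, hardness for matching does not automatically carry over to vertex cover. The hard instances themselves certainly do not. The triangular instance of~\cite{KVV} is covered optimally by taking the offline side, and a ski rental instance is matched optimally by the greedy algorithm. Nor is it clear that a good algorithm for one problem must contain a good algorithm for the other. It is only compared with the offline optimum, whose dual solution may depend on the whole input.

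\subsection{Our results and techniques}

We work with \emph{local} arrival models, defined in Section~\ref{sec:models}. Each vertex has a state, such as its degree or whether it has departed. The model lists the bipartite graphs that may be revealed in one step, with the states of their vertices before and after the step. The graph as a whole need not be bipartite.

\begin{theorem}
\label{thm:main}
For every unweighted local model and every $\beta\ge1$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a primal-dual algorithm with ratio $\beta$.
\item[(ii)] There is a $\beta$-competitive algorithm for online fractional vertex cover.
\item[(iii)] There is a $\beta$-competitive algorithm for online fractional matching.
\end{itemize}
This remains true if the algorithms in (ii) and (iii) may be randomized, may lose an additive constant, and need only handle bipartite graphs in which the side of each vertex is announced. In weighted local models, (i) and (ii) are still equivalent.
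\end{theorem}

The theorem has the following consequences.
\begin{itemize}
\item In each of the three models above, the two lower bounds imply each other. For example, the fractional bound of~\cite{Lu} follows from~\cite{Tang}, and the bound of~\cite{TZ} follows from~\cite{GKMSW}.
\item Wang and Wong asked whether bipartite graphs admit better ratios than general graphs. For the fractional problems the answer is negative in every unweighted local model.
\item Known results on matching give new tight bounds for vertex cover (Corollary~\ref{cor:bounds}).
\end{itemize}
We also show that the equivalence of (ii) and (iii) needs both bipartite batches and unit weights (Propositions~\ref{prop:triangle} and~\ref{prop:weights}).

\paragraph{Main ingredients.}
If (i) fails, then LP duality gives a distribution over instances on which the best \emph{online} cover costs more than $\beta$ times the best \emph{online} matching. This need not be a hard distribution for either problem, since the offline optimum can lie anywhere between the two values. Our task is to push the optimum to either end without helping the online algorithm.

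We cut the distribution into the histories of its individual vertices and splice many such histories into one large graph. While doing so we maintain a fractional solution that bounds the offline optimum. Each vertex has a value in this solution, and the value changes when the next part of its history is drawn. If vertices drew their histories independently, the solution would become infeasible. If we correlated the draws carelessly, the fate of one vertex would tell the algorithm about the future of its neighbors.

The way out is to make every draw slowly, as the exit point of a random walk. By K\H{o}nig's theorems, a rational solution on a bipartite graph is the average of a list of integral ones. Overwriting a random member of the list with another keeps the solution feasible. It also moves each value by a step whose law depends on that value alone. The vertices are then strongly correlated, but the past never helps to predict any one of them.

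\paragraph{Remark:} Theorem~\ref{thm:main} concerns the existence of algorithms and not their running time. It extends to integral covers of bipartite graphs with announced sides. It does not determine the optimal ratio for integral matching.

\subsection{Previous work}

\paragraph{Primal-dual algorithms.}
The online primal-dual method is surveyed in~\cite{BN}. It gives the optimal fractional algorithms for one-sided arrivals~\cite{BJN}, general vertex arrivals~\cite{WW} and maximum degree three~\cite{PS}. In each case optimality follows from a hard instance built for that model.

\paragraph{Lower bounds by duality.}
Azar, Cohen and Roytman~\cite{ACR} describe all algorithms for a given family of instances by a linear program, and obtain lower bounds from its dual. Section~\ref{sec:cert} applies this idea to pairs of algorithms. The new work lies in turning the resulting dual solution into hard instances.

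\paragraph{Blueprints.}
The closest work is that of Tang and Zhang~\cite{TZ}, which uses the blueprints of Assadi, Jiang and Xiang~\cite{AJX1,AJX2} to hide a small vertex cover under edge arrivals. We borrow from these papers the idea of giving vertices with different pasts a common random future. They construct one object for one model, whereas we start from an arbitrary dual solution in an arbitrary local model. We also use two classical tools: Skorokhod's embedding of a martingale in a random walk~\cite{Skorokhod}, and Moran's resampling process~\cite{Moran}.

\section{Preliminaries}

Let $G=(V,E)$ be a simple graph with vertex weights $\omega_u>0$. The two problems are given by the following dual LPs.

\begin{center}
\begin{tabular}{|rl|rl|}
\hline
Matching: & $\max\ |x|:=\sum_{e\in E}x_e$ & Vertex cover: & $\min\ |y|:=\sum_{u\in V}\omega_uy_u$\\
s.t. & $\sum_{e\ni u}x_e\le\omega_u,\ \forall u\in V$ & s.t. & $y_u+y_v\ge1,\ \forall uv\in E$\\
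& $x\ge0$ & & $y\ge0$\\
\hline
\end{tabular}
\end{center}

Their common optimum is denoted by $\OPT$. Our hard instances are bipartite, so our lower bounds also hold against the integral optimum.

{\bf Competitive analysis.}
Edges are revealed in batches by an oblivious adversary. After each batch, a matching algorithm fixes $x_e$ for the new edges, and a cover algorithm raises $y$ so that it is feasible. The algorithm is \emph{$\beta$-competitive} if on every instance
\[
\beta\,\E|x|\ge\OPT\qquad\text{or}\qquad\E|y|\le\beta\,\OPT,
\]
respectively. A \emph{primal-dual algorithm with ratio $\beta$} is a pair of deterministic algorithms, one for each problem, such that $|y|\le\beta|x|$ after every batch. Since $|x|\le\OPT\le|y|$, both are $\beta$-competitive.

\subsection{Local arrival models}
\label{sec:models}

A \emph{local model} consists of a set of \emph{states}, one of which is called \emph{new}, and a set of \emph{patterns}. Both sets may be infinite. A pattern is a nonempty finite bipartite graph in which every vertex has a weight, an entry state, and an exit state other than new. The model is \emph{unweighted} if all weights are $1$.

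There is an unlimited supply of vertices of each weight, all initially new. A \emph{batch} is a copy of a pattern on distinct vertices that have the prescribed weights and are in the prescribed entry states. It may not repeat an existing edge. The batch adds its edges to the graph and moves its vertices to their exit states. An \emph{instance} is a finite sequence of batches. The following models are local.

\begin{itemize}
\item {\bf One-sided arrivals.} The patterns are stars. The center goes from new to \emph{closed}. Each leaf is new or \emph{open}, and becomes open.
\item {\bf General vertex arrivals.} The patterns are stars, possibly without leaves. The center is new and the leaves are open. All vertices become open.
\item {\bf Edge arrivals.} The patterns are single edges. Each end is new or open, and becomes open.
\item {\bf Edges revealed at deadlines.} The patterns are stars whose vertices are new or open. The center becomes closed and the leaves become open.
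\item {\bf Degree bounds.} In any of these models we may bound the size of the stars. We may also bound the maximum degree, by recording the degree in the state.
\end{itemize}

Some papers announce the number of vertices in advance. Our lower bounds allow this, since they use a known distribution over instances of bounded size, which can be padded with isolated vertices.

\subsection{Resampling fractional solutions in bipartite graphs}
\label{sec:resample}

Fix a positive integer $N$, and call $\{0,\frac1N,\dots,1\}$ the \emph{grid}. A \emph{step} from a grid point $h$ goes to each of $h+\frac1N$ and $h-\frac1N$ with probability $h(1-h)$, and stays at $h$ otherwise. Repeated steps form a martingale. If $\alpha<h<\alpha'$ are grid points, then the walk from $h$ almost surely reaches $\alpha$ or $\alpha'$. It reaches $\alpha'$ first with probability $\frac{h-\alpha}{\alpha'-\alpha}$.

\begin{lemma}
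\label{lem:resample}
Let $g$ be a fractional vertex cover of a bipartite graph, or a fractional matching of a bipartite graph with unit weights. Suppose that all coordinates of $g$ lie on the grid. Then there is a random $g'$ of the same kind such that each coordinate of $g'$ is distributed as one step from the corresponding coordinate of $g$.
\end{lemma}
\begin{proof}
We first write $g$ as the average of $N$ integral solutions $S_1,\dots,S_N$. If $g$ is a cover and the sides are $L$ and $R$, let
\[
S_j=\{u\in L: g_u\ge j/N\}\cup\{v\in R: g_v>1-j/N\}.
\]
Each $S_j$ is a vertex cover, and each vertex $u$ lies in exactly $Ng_u$ of them. If $g$ is a matching, take $Ng_e$ parallel copies of each edge $e$. This bipartite multigraph has maximum degree at most $N$, so its edges can be partitioned into $N$ matchings~\cite{Konig}.

Now choose $i,j\in\{1,\dots,N\}$ independently and uniformly, replace $S_i$ by $S_j$, and let $g'$ be the new average. It is feasible. A coordinate of value $h$ rises by $\frac1N$ if it belongs to $S_j$ and not to $S_i$, and falls by $\frac1N$ in the opposite case. Each event has probability $h(1-h)$.
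\end{proof}

The sets $S_j$ in the cover case come from Buchbinder's threshold rounding, presented in~\cite{WW}. With one uniform threshold in place of $j/N$, it turns an online fractional cover of a bipartite graph with announced sides into an online integral cover of the same expected weight.

\section{Certificates against primal-dual algorithms}
\label{sec:cert}

In this section we show that the failure of the primal-dual method always has a finite witness. Fix a local model, possibly weighted.

A \emph{scenario tree} is a finite tree with root $r$ and positive rational probabilities $\pi(c\mid a)$ of moving from an internal node $a$ to each child $c$. Each node other than $r$ may carry a batch, and the batches along any path from $r$ form an instance. We write $V_a$ and $E_a$ for the vertices and edges of the batch at $a$; both are empty if there is none. Let $U$ be the union of the sets $V_a$. Let $\pi(a)$ be the probability that the random path from the root to a leaf visits $a$. We write $b\succeq a$ if $b$ is $a$ or a descendant of $a$.

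Given numbers $w_a(e)\ge0$ for $e\in E_a$, define
\[
\ell_u(a)=\sum_{e\in E_a:\,e\ni u}w_a(e),\qquad
s_u(a)=\frac{1}{\pi(a)}\sum_{b\succeq a}\pi(b)\,\ell_u(b).
\]
Thus $s_u(a)$ is the expected load that $w$ puts on $u$ from node $a$ onward. A \emph{$\beta$-certificate} is a scenario tree with such numbers $w_a(e)$ and with rational numbers $p_u(a)\in[0,1]$, for all $u\in U$ and all nodes $a$, satisfying the following conditions.
\begin{itemize}
\item[(C1)] $p_u(a)+p_v(a)\ge1$ for all $uv\in E_a$.
\item[(C2)] $p_u(a)=\sum_c\pi(c\mid a)\,p_u(c)$ for every $u$ and every internal node $a$.
\item[(C3)] $s_u(a)\le\omega_u$ for all $u$ and $a$.
\item[(C4)] $W>\beta P$, where $W=\sum_a\pi(a)\sum_{e\in E_a}w_a(e)$ and $P=\sum_{u\in U}\omega_up_u(r)$.
\end{itemize}
In an unweighted model we also require $w$ to be rational.

For example, reveal an edge $uv$, and then a pendant edge at a random one of its ends. Put $w=\frac12$ on $uv$ and $w=1$ on the pendant edge. Let $p_u=p_v=\frac12$ at first. Afterwards let $p$ be $1$ at the chosen end and $0$ at the other, and let it be $0$ at all other vertices throughout. Then $W=\frac32$ and $P=1$. This distribution is trivial for matching, although Theorem~\ref{thm:matching} below turns it into a lower bound of $\frac32$.

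\begin{lemma}
\label{lem:cert}
If there is no primal-dual algorithm with ratio $\beta$, then there is a $\beta$-certificate.
\end{lemma}
\begin{proof}
A pair of deterministic algorithms assigns vectors $x(I)$ and $y(I)$ to every instance $I$. We may assume $y\le1$, so every coordinate ranges over a compact interval. Feasibility, consistency with prefixes and the inequality $|y(I)|\le\beta|x(I)|$ are closed conditions, each involving finitely many coordinates. By Tychonoff's theorem, they already cannot be met on some finite prefix-closed set $\cI$ of instances.

The pairs of algorithms on $\cI$ form a nonempty polytope, on which $\max_{I\in\cI}\left(|y(I)|-\beta|x(I)|\right)$ is positive. By the minimax theorem there is a distribution $\mu$ on $\cI$ such that
\begin{equation}
\label{eqn:gap}
\E_\mu|y(I)|>\beta\,\E_\mu|x(I)|\qquad\text{for every pair of algorithms on }\cI.
\end{equation}
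After a small perturbation, all probabilities of $\mu$ are positive and rational. Arrange $\cI$ in a tree by the prefix relation, and attach to each instance one more child, which carries no batch and stands for stopping there. With the probabilities induced by $\mu$, this is a scenario tree.

\underline{The numbers $w$.} Consider the LP
\[
\min\sum_{a,u}\pi(a)\,\omega_ud_u(a)\quad\text{s.t.}\quad\sum_{b\preceq a}\left(d_u(b)+d_v(b)\right)\ge1\ \ \forall a,\ \forall uv\in E_a,\qquad d\ge0.
\]
A solution gives a cover algorithm of no larger expected cost: at node $a$, each vertex $u$ seen so far has potential $\min\{1,\sum_{b\preceq a}d_u(b)\}$. Write the dual variables as $\pi(a)w_a(e)$. The dual constraints are then (C3) and the dual objective is $W$. Take an optimal extreme point, which is rational if the model is unweighted.

\underline{The numbers $p$.} The best matching algorithm for $\mu$ is given by the LP
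\[
\max\sum_a\pi(a)\sum_{e\in E_a}x_a(e)\quad\text{s.t.}\quad\sum_{a\preceq b}\ \sum_{e\in E_a:\,e\ni u}x_a(e)\le\omega_u\ \ \forall u,\ \forall\text{ leaves }b,\qquad x\ge0.
\]
Write the dual variables as $\pi(b)z_u(b)$, and view $z_u$ as a function of the random leaf. The dual minimizes $\sum_u\omega_u\E z_u$ subject to $z\ge0$ and $\E[z_u+z_v\mid a]\ge1$ for $uv\in E_a$. Take an optimal extreme point, which is rational. By strong duality and (\ref{eqn:gap}), $W>\beta\sum_u\omega_u\E z_u$.

Let $q_u(a)=\min\{1,\E[z_u\mid a]\}$. These numbers satisfy (C1) and (C4), and by concavity $\sum_c\pi(c\mid a)q_u(c)\le q_u(a)$. We raise them to a martingale from the root down, starting with $p_u(r)=q_u(r)$. Given $p_u(a)\in[q_u(a),1]$, set
\[
p_u(c)=q_u(c)+\theta\,(1-q_u(c))
\]
for all children $c$ of $a$. The average over the children is at most $p_u(a)$ when $\theta=0$ and equals $1$ when $\theta=1$. Hence some rational $\theta\in[0,1]$ gives (C2). Since $p\ge q$, with equality at the root, (C1) and (C4) are preserved.
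\end{proof}

\section{Online fractional vertex cover in local models}
\label{sec:cover}

Fix a $\beta$-certificate and let $n=|U|$. We describe an adversary that serves for both problems, and then apply it to vertex cover.

The adversary takes as input an \emph{entry label} $h_u(a)$ and an \emph{exit label} $h_u^+(a)$ for each $u\in U$ and each node $a$. The labels lie on a common grid, and at internal nodes they satisfy
\begin{equation}
\label{eqn:labels}
h_u^+(a)=\sum_c\pi(c\mid a)\,h_u(c).
\end{equation}
For vertex cover both labels will be $p_u(a)$.

\subsection{The adversary: $\Splice$}

\paragraph{Agents.}
Most vertices of our instance are \emph{agents}. An agent has a \emph{name} $u\in U$, the weight $\omega_u$, and a \emph{side} $\epsilon\in\{+1,-1\}$. We call $(u,\epsilon)$ its \emph{type}. It travels down the scenario tree along a route of its own, and plays the part of $u$ in the batches on that route. It also carries a \emph{value} on the grid. An agent is created in the state new, with value $h_u(r)$, and is then \emph{due} at the root.

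When an agent due at $a$ is \emph{served}, it takes part in a copy of the batch at $a$, provided that $u\in V_a$. Its value then becomes $h:=h_u^+(a)$. If $a$ is a leaf, the agent is never due again. Otherwise it draws one or two children of $a$ as \emph{targets}, using fresh randomness of its own:
\begin{itemize}
\item a single child $c$ with $h_u(c)=h$ is drawn with probability $\pi(c\mid a)$;
\item a pair $c,c'$ with $h_u(c)<h<h_u(c')$ is drawn with probability $\pi(c\mid a)\,\pi(c'\mid a)\,(h_u(c')-h_u(c))/Z$.
\end{itemize}
Here
\[
Z=\sum_{c':\,h_u(c')>h}\pi(c'\mid a)\,(h_u(c')-h)=\sum_{c:\,h_u(c)<h}\pi(c\mid a)\,(h-h_u(c)).
\]
The two sums agree by (\ref{eqn:labels}), and it follows that the probabilities above sum to one. The value of the agent now moves by steps. As soon as it equals the entry label of a target, the agent is due at that target. With a single target this happens at once.

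If the agent is run alone and served whenever it is due, it proceeds from $a$ to each child with the probability given by the tree. Indeed, a child $c'$ with $h_u(c')>h$ is reached with probability
\[
\sum_{c:\,h_u(c)<h}\frac{\pi(c\mid a)\,\pi(c'\mid a)\,(h_u(c')-h_u(c))}{Z}\cdot\frac{h-h_u(c)}{h_u(c')-h_u(c)}=\pi(c'\mid a),
\]
and the children with smaller labels are symmetric.

\paragraph{Batches.}
For each node $a$ fix a proper coloring $\chi_a:V_a\to\{+1,-1\}$ of its batch. A \emph{regular batch} for $a$, with orientation $\epsilon$, is a copy of this batch on pairwise nonadjacent agents due at $a$. The part of $u\in V_a$ is played by an agent of type $(u,\epsilon\chi_a(u))$.

An agent of type $(u,\epsilon\chi_a(u))$ that finds no partners is served by \emph{fillers}, as follows. Take $2n$ unused vertices $(v,\epsilon')\in U\times\{+1,-1\}$, where $(v,\epsilon')$ has weight $\omega_v$ and side $\epsilon'$. For each proper ancestor $b$ of $a$, in order, present the batch at $b$ twice: on the vertices $(v,\chi_b(v))$ and on the vertices $(v,-\chi_b(v))$. Then present the batch at $a$ on the vertices $(v,\epsilon\chi_a(v))$, with the agent in place of $(u,\epsilon\chi_a(u))$. These fillers are never used again. Every edge created in this way has a filler as an endpoint.

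By induction, an agent named $u$ that was last served at $a$ has the state and the degree that $u$ has at node $a$. So every batch above finds its vertices in the right states. No edge is repeated, and every edge joins opposite sides. Hence the result is a bipartite instance of the model, in which every agent has degree less than $n$.

\paragraph{Rounds.}
Different agents need different numbers of steps to reach the same node. To keep partners available, we create new agents in every round and pool many independent copies of the construction. Let $m_t=(t!)^4$. The procedure $\Splice(0)$ does nothing, and $\Splice(t)$ for $t\ge1$ is Algorithm~\ref{alg:splice}. We call its work outside the recursive calls a \emph{round $t$}.

\begin{algorithm}[h!]
\caption{$\Splice(t)$}
\label{alg:splice}
Run $t^4$ independent copies of $\Splice(t-1)$, one after another, on disjoint sets of vertices\;
Add to each copy $m_{t-1}$ newly created agents of each type, and pool the agents of all copies\;
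\For{each node $a$, parents before children}{
\If{$a$ carries a batch}{
Present regular batches for $a$ on unserved agents due at $a$, for as long as possible\;
Serve by fillers every remaining agent due at $a$ whose name is in $V_a$\;
}
Every agent that was due at $a$ takes its exit label and, unless $a$ is a leaf, draws its targets\;
}
Move the value of every agent in the pool by one step\;
\end{algorithm}

The steps in the last line are not independent. Their joint law depends only on the present call and its recursive calls, and will be supplied by Lemma~\ref{lem:resample}. For now we assume only that, given everything that has happened so far, each single value makes one step as in Section~\ref{sec:resample}. Note that no agent of the pool is due when the last line is reached.

\subsection{Analyzing $\Splice$}

We run $\Splice(T)$ and let $T\to\infty$ with the certificate fixed. There are $m_T$ agents of each type created in rounds $t$, for each $t\le T$. So there are
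\[
M:=2Tm_T
\]
agents of each name. For the analysis only, we complete each unfinished route by running its agent alone after the instance ends. The \emph{history} at a given moment consists of all random choices that the adversary has made so far. It determines everything that the online algorithm has seen.

The first lemma says that the correlation between agents is of no use in predicting any one of them.

\begin{lemma}
\label{lem:route}
The route of each agent is distributed as the random path of the scenario tree. Given the history at the moment when the agent takes part in a batch for $a$, the rest of its route is distributed as the random path from $a$.
\end{lemma}
\begin{proof}
The position, targets and value of an agent are affected by two kinds of random choices: its own draws of targets, and the steps of its value. Given the whole history, each such choice has the same law as for the agent run alone. So these three data form the same Markov chain as for the agent run alone, also with respect to the history. The targets at $a$ are drawn only after the batch has been presented. Both claims now follow from the calculation for a single agent.
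\end{proof}

The second lemma says that almost all agents find partners.

\begin{lemma}
\label{lem:balance}
For each node $a$ that carries a batch, the expected number of regular batches for $a$ is $M\pi(a)+o(M)$. The expected number of fillers is $o(M)$.
\end{lemma}
\begin{proof}
Consider one round $t$. Let $X_{u,\epsilon}$ be the number of agents of type $(u,\epsilon)$ served at $a$ in this round. Let $f_u(j)$ be the probability that an agent named $u$, run alone, is served at $a$ after exactly $j$ steps. Then $\sum_{j\ge0}f_u(j)=\pi(a)$.

For each $j=0,\dots,t-1$, the pool contains $m_t$ agents of each type that have made $j$ steps. Hence $\E X_{u,\epsilon}=m_t\sum_{j<t}f_u(j)$. Whether an agent is served at $a$ in this round depends only on its own copy and on its own draws, and not on how agents are grouped into batches. So $X_{u,\epsilon}$ is a sum of $t^4$ independent terms, each between $0$ and $tm_{t-1}$. Its standard deviation is at most $t^3m_{t-1}=m_t/t$. Therefore
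\[
D:=\sum_{u,\epsilon}\left|X_{u,\epsilon}-m_t\pi(a)\right|\qquad\text{satisfies}\qquad\E D=o(m_t)\quad\text{as }t\to\infty.
\]

Fix an orientation. As long as each required type has more than $n^2$ unserved agents, we can choose pairwise nonadjacent ones greedily, since degrees are less than $n$. So the number of regular batches with this orientation lies between $m_t\pi(a)-D-n^2$ and $m_t\pi(a)+D$, and at most $2D+n^2$ agents of each type are left to the fillers. In expectation, the round thus has $2m_t\pi(a)+o(m_t)$ regular batches for $a$ and uses $o(m_t)$ fillers.

In $\Splice(T)$ there are $m_T/m_t$ rounds $t$. Summing over $t\le T$ gives the lemma.
\end{proof}

Call the edges of regular batches \emph{regular}. Give each of them the number $w_a(e)$ of the edge that it copies, and let $W^*$ be the sum of these numbers. By Lemma~\ref{lem:balance},
\begin{equation}
\label{eqn:W}
\E W^*=MW+o(M).
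\end{equation}

We can now show that a certificate rules out every cover algorithm.

\begin{theorem}
\label{thm:cover}
Given a certificate in a local model, there are arbitrarily large $M$ and distributions over bipartite instances with announced sides such that
\[
\E\,\OPT\le MP+o(M),\qquad\text{while}\qquad\E|y|\ge MW-o(M)
\]
for every online fractional vertex cover algorithm.
\end{theorem}
\begin{proof}
Take $h_u(a)=h_u^+(a)=p_u(a)$, and let $N$ be a common denominator. Then (\ref{eqn:labels}) is (C2).

\underline{The offline optimum.} We maintain the invariant that the values of the agents form a fractional cover of the regular edges. Taking disjoint unions and creating agents preserve it. In a regular batch for $a$ the values are $p_u(a)$, so the new edges are covered by (C1). Passing to exit labels changes nothing. We carry out the last line of Algorithm~\ref{alg:splice} by applying Lemma~\ref{lem:resample} to this cover, which again preserves the invariant.

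At the end, the values together with potential $1$ on every filler cover the whole graph. The value of an agent named $u$ is a martingale that starts at $p_u(r)$. By Lemma~\ref{lem:balance}, $\E\,\OPT\le MP+o(M)$.

\underline{The algorithm.} By fixing its random bits we may assume that the algorithm is deterministic. Consider an agent named $u$ that takes part in batches for the nodes $a_1,\dots,a_k$. Let $Y_i$ be its potential just after the $i$th of them, and let $Y_0=0$. Charge the agent
\[
\sum_{i=1}^k\ell_u(a_i)Y_i.
\]
Just after a regular batch, the potentials at the ends of each of its edges sum to at least one. Multiplying these inequalities by $w_a(e)$ and adding them shows that the total charge is at least $W^*$.

Let $L_i$ be the sum of $\ell_u$ over the completed route of the agent from $a_i$ onward. Since potentials never decrease,
\[
\sum_{i=1}^k\ell_u(a_i)Y_i=\sum_{i=1}^k(Y_i-Y_{i-1})\sum_{j=i}^k\ell_u(a_j)\le\sum_{i=1}^k(Y_i-Y_{i-1})L_i.
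\]
The history at the $i$th batch determines $Y_i-Y_{i-1}$. Given this history, $L_i$ has expectation $s_u(a_i)\le\omega_u$, by Lemma~\ref{lem:route} and (C3). So the expected charge is at most $\omega_u\E Y_k$, which is at most the expected contribution of the agent to $|y|$. Summing over the agents gives $\E|y|\ge\E W^*$, and (\ref{eqn:W}) completes the proof.
\end{proof}

\section{Online fractional matching in local models}
\label{sec:matching}

For matching, the two halves of the certificate exchange roles. The numbers $w$ now describe the offline solution, and the numbers $p$ bound the algorithm. The value of an agent is the capacity that the offline solution reserves for its future edges.

\begin{theorem}
\label{thm:matching}
Given a certificate in an unweighted local model, there are arbitrarily large $M$ and distributions over bipartite instances with announced sides such that
\[
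\E\,\OPT\ge MW-o(M),\qquad\text{while}\qquad\E|x|\le MP+o(M)
\]
for every online fractional matching algorithm.
\end{theorem}
\begin{proof}
Take $h_u(a)=s_u(a)$ and $h_u^+(a)=s_u(a)-\ell_u(a)$. These labels lie in $[0,1]$ by (C3), and they satisfy (\ref{eqn:labels}) by the definition of $s$. Let $N$ be a common denominator of the labels and of $w$.

\underline{The offline optimum.} Let $H$ be the bipartite graph formed by the regular edges and one imaginary pendant edge at each agent. We maintain a fractional matching $g$ of $H$, with coordinates on the grid, in which the pendant edge of each agent carries its value.

Taking disjoint unions and creating agents preserve this invariant. When an agent is served at $a$, its pendant edge loses $\ell_u(a)$. If its batch is regular, we put $w_a(e)$ on each new edge, which adds exactly $\ell_u(a)$ at the agent. Otherwise we add nothing. So no load increases. We carry out the last line of Algorithm~\ref{alg:splice} by applying Lemma~\ref{lem:resample} to $g$. The value of each agent then makes one step, as required.

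The amount that $g$ puts on a regular edge is a martingale that starts at $w_a(e)$. At the end, the restriction of $g$ to the regular edges is a fractional matching of the instance. Hence $\E\,\OPT\ge\E W^*=MW+o(M)$.

\underline{The algorithm.} We may again assume that it is deterministic. Every edge that is not regular meets a filler, so these edges contribute $o(M)$ in expectation.

Consider an agent named $u$ that takes part in batches for $a_1,\dots,a_k$. Let $Q_i$ be the load that the algorithm puts on it in the $i$th of them. Charge the agent $\sum_ip_u(a_i)Q_i$. By (C1), the total charge is at least the amount that the algorithm puts on the regular edges.

Let $b$ be the leaf at which the completed route of the agent ends. The history at the $i$th batch determines $Q_i$. Given this history, $p_u(b)$ has expectation $p_u(a_i)$, by Lemma~\ref{lem:route} and (C2). Since $\sum_iQ_i\le1$, we get
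\[
\E\sum_{i=1}^kp_u(a_i)Q_i=\E\left[p_u(b)\sum_{i=1}^kQ_i\right]\le\E\,p_u(b)=p_u(r).
\]
Summing over the agents gives $\E|x|\le MP+o(M)$.
\end{proof}

Our main result follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By weak duality, (i) implies (ii) and (iii). If (i) fails, then Lemma~\ref{lem:cert} gives a certificate with $W>\beta P$. On the distributions of Theorem~\ref{thm:cover}, every cover algorithm has
\[
\E\left[\,|y|-\beta\,\OPT\,\right]\ge M(W-\beta P)-o(M).
\]
If the model is unweighted, Theorem~\ref{thm:matching} gives the same lower bound on $\E\left[\,\OPT-\beta|x|\,\right]$. This bound tends to infinity. So (ii) fails, and in the unweighted case so does (iii), even in their weakened forms.
\end{proof}

A $\beta$-certificate is also a certificate for slightly larger ratios, so the set of achievable $\beta$ is closed. Every unweighted local model $\cM$ therefore has a single optimal ratio $\beta(\cM)$, which one deterministic algorithm attains for both problems at once. By the rounding in Section~\ref{sec:resample}, $\beta(\cM)$ is also the optimal ratio for randomized \emph{integral} vertex cover on bipartite graphs with announced sides.

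\section{Hardness Results}

\subsection{Tight bounds for the online vertex cover problem}

Every result on fractional matching in an unweighted local model is now a result on vertex cover. To our knowledge, the following lower bounds are new.

\begin{corollary}
\label{cor:bounds}
The optimal competitive ratio for online fractional vertex cover is
\begin{itemize}
\item[(a)] $\frac{9-\sqrt5}{4}\approx1.691$ at maximum degree three, under both vertex arrivals and edge arrivals;
\item[(b)] $1+\frac{1}{\sqrt2}\approx1.707$ when edges are revealed at deadlines;
\item[(c)] $\frac{1}{1-(1-1/d)^d}$ under one-sided arrivals in which each online vertex has at most $d$ neighbors;
\item[(d)] at least $2-\frac{2}{\Delta+2}$ under edge arrivals at maximum degree $\Delta$.
\end{itemize}
The lower bounds hold for randomized algorithms, fractional or integral, on bipartite graphs.
\end{corollary}
\begin{proof}
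By Theorem~\ref{thm:main} it suffices to quote the corresponding results for fractional matching. We state them as fractions of $\OPT$.

(a) At maximum degree three, no algorithm guarantees more than $\frac{4}{9-\sqrt5}$ under vertex arrivals~\cite{BST}, and this fraction is achieved under edge arrivals~\cite{PS}. An algorithm for edge arrivals can handle a vertex arrival one edge at a time.

(b) Water-filling guarantees $2-\sqrt2$ and looks at an edge only at the first deadline of its ends. No algorithm with the latter property does better~\cite{HPTTWZ,HTWZ}.

(c) The optimal fraction is $1-(1-1/d)^d$~\cite{BJN,ACR}.

(d) No algorithm guarantees more than $\frac12+\frac{1}{2\Delta+2}$~\cite{GKMSW}.
\end{proof}

\subsection{Separations between the two problems}

Like K\H{o}nig's theorem, our result fails on a triangle. Here vertex cover is the easier problem.

\begin{proposition}
\label{prop:triangle}
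If a pattern may be a triangle, there is an unweighted model in which fractional vertex cover has ratio at most $\frac54$, while fractional matching has ratio at least $\frac32$.
\end{proposition}
\begin{proof}
The model has two patterns. The first is a triangle on new vertices, which become open. The second joins an open vertex to a new one and closes both. Every component is a triangle with $k\le3$ pendant edges.

Give potential $\frac12$ to each vertex of a triangle, and raise it to $1$ when its pendant edge arrives. For $k=0,1,2,3$ the cost is $\frac32,2,\frac52,3$, and $\OPT$ is $\frac32,2,2,3$. The ratio is $\frac54$.

A $\beta$-competitive matching algorithm puts an expected amount $X\ge\frac{3}{2\beta}$ on a lone triangle. After three pendant edges its expected value is at most $X+(3-2X)$, and this must be at least $\frac3\beta$. Hence $\beta\ge\frac32$.
\end{proof}

With weights the separation goes the other way. In particular, the primal-dual method is then optimal for vertex cover but need not be optimal for matching.

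\begin{proposition}
\label{prop:weights}
There is a weighted local model in which fractional matching has ratio $1$, while fractional vertex cover has ratio at least $\frac43$.
\end{proposition}
\begin{proof}
Each batch joins a new or open vertex of weight $2$, which becomes open, to a new vertex of weight $1$, which becomes closed. Every component is a star, so the greedy matching is optimal.

Let $Y$ be the expected potential of the center after the first leaf. A $\beta$-competitive cover algorithm has $2Y+(1-Y)\le\beta$. After two more leaves $\OPT=2$. The center and these two leaves cost at least $2$, and the first leaf costs at least $1-Y$ in expectation. So $3-Y\le2\beta$. Adding the two inequalities gives $\beta\ge\frac43$.
\end{proof}

\section{Discussion and open problems}

We have shown that in an unweighted local model, online fractional vertex cover and online fractional matching have the same optimal ratio, and that a primal-dual algorithm attains it. One may therefore design an algorithm for whichever problem is more convenient. For a lower bound it is enough to defeat primal-dual algorithms.

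Several natural models are not local. In the fully online model~\cite{HTWZ}, an edge is visible before it has to be decided, which ties the futures of its two ends together. With a fixed number of batches, all vertices share a clock, and the adversary cannot wait for a random walk. In forests, the legality of an edge depends on whole components, although a primal-dual algorithm again serves both problems~\cite{BGPZ}. Do the two ratios agree in these models?

Our primal-dual algorithm is obtained by compactness, and our hard instances are very large. It would be useful to have an efficient way of turning a cover algorithm into a matching algorithm, and a version of Theorem~\ref{thm:main} that preserves the dependence on the number of vertices.

Finally, our methods do not settle online \emph{integral} matching under general vertex arrivals. The greedy algorithm can be beaten there~\cite{GKMSW}, but we do not know whether the fractional ratio of Wang and Wong can be reached.

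\end{document}
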